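# Kleinian Existential Closedness

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove Existential Closedness for the automorphic functions of every geometrically finite, non-elementary Kleinian group with non-empty ordinary set, and for their quasi-automorphic analogues of weight zero. Different variables may carry different groups, provided that the limit sets have the same Hausdorff dimension. Without this proviso the statement is false. The theorem contains Aslanyan's Modular Existential Closedness theorem and its expected extension to cofinite Fuchsian groups. For the $j$-function itself, it removes the freeness assumption on the values of $j$ and produces transverse solutions. The main new ingredient is a rigidity theorem for holomorphic maps that send a piece of one limit set into another.

## 1. Introduction and overview

This paper is about systems of equations built from polynomials and automorphic functions of one complex variable. Aslanyan [Asl] recently proved that for the modular $j$-function, defined on both half-planes, such a system is solvable unless it is overdetermined. We show that the same is true for Fuchsian groups of either kind, Schottky groups, quasi-Fuchsian groups and all other geometrically finite non-elementary groups that have automorphic functions. For example,
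$$\phi(z)+\phi\bigl(z+\phi(z^2)\bigr)=z$$
has infinitely many solutions when $\phi$ is an automorphic function for any of these groups. It also does when $\phi$ is the quasimodular function $E_2E_4/E_6$.

### 1.1. Setup and the main results

A *Kleinian group* is a discrete subgroup $\Gamma$ of $\mathrm{PSL}_2(\mathbb C)$. We write $\Lambda\subseteq\hat{\mathbb C}$ for its limit set and $\Omega=\hat{\mathbb C}\setminus\Lambda$ for its ordinary set. We call $\Gamma$ *admissible* if it is geometrically finite and non-elementary and $\Omega\ne\emptyset$. Its *dimension* is the Hausdorff dimension of $\Lambda$.

For admissible $\Gamma$, the quotient $\Omega/\Gamma$ is a finite union of algebraic curves. An *automorphic function* is a meromorphic function $f$ on $\Omega$ that descends to a non-constant rational function on each of these curves. A *quasi-automorphic function* is one of the form
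$$\phi=R\bigl(f,\ f''/(f')^2\bigr),$$
with $f$ automorphic and $R\in\mathbb C(X,Y)$ non-constant.

For $\Gamma=\mathrm{PSL}_2(\mathbb Z)$ we have $\Omega=\mathbb C\setminus\mathbb R$, and $j$, extended by $j(-z)=j(z)$, is automorphic. Every non-constant quotient of two quasimodular forms of equal weight, extended in the same way, is quasi-automorphic, because
$$\frac{E_2E_4}{E_6}=4+\frac{3j}{j-1728}-\frac{6jj''}{(j')^2}.$$

Write $\Gamma_D$ for the stabiliser of a component $D$ of $\Omega$. A Möbius map $g$ is a *commensuration* from $\Gamma$ to $\Gamma'$ if it maps some component $D$ of $\Omega$ onto a component $D'$ of $\Omega'$, and $g\Gamma_Dg^{-1}\cap\Gamma'_{D'}$ has finite index in both groups. The commensurations from the modular group to itself are the elements of $\mathrm{PGL}_2(\mathbb Q)$.

Given quasi-automorphic functions $\phi_1,\dots,\phi_n$ for groups $\Gamma_1,\dots,\Gamma_n$, put
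$$\mathrm{Graph}(\boldsymbol\phi)=\{(z_1,\dots,z_n,\phi_1(z_1),\dots,\phi_n(z_n)) : z_i\in\Omega_i\cap\mathbb C \text{ is not a pole of }\phi_i\}.$$

**Definition.** Let $V\subseteq\mathbb C^n\times\mathbb C^n$ be an irreducible variety, with coordinates $(\mathbf x,\mathbf y)$.

- $V$ is *broad* if its projection to $(\mathbf x_I,\mathbf y_I)$ has dimension at least $|I|$ for every $I\subseteq\{1,\dots,n\}$.
- $V$ is *input-free* if no $x_i$ is constant on $V$, and no relation $x_k=gx_i$ holds on $V$ with $i\ne k$ and $g$ a commensuration from $\Gamma_i$ to $\Gamma_k$.
- A point of $V\cap\mathrm{Graph}(\boldsymbol\phi)$ is *transverse* if $V$ is smooth there and the two tangent spaces span $\mathbb C^{2n}$.

**Theorem 1.1 (Kleinian Existential Closedness).** *Let $\Gamma_1,\dots,\Gamma_n$ be admissible groups of the same dimension, and let $\phi_i$ be quasi-automorphic for $\Gamma_i$. Let $V\subseteq\mathbb C^n\times\mathbb C^n$ be broad and input-free.*

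*(a) If no $y_i$ is constant on $V$, then the transverse points of $V\cap\mathrm{Graph}(\boldsymbol\phi)$ are Zariski dense in $V$.*

*(b) Suppose only that, whenever $y_i$ is constant on $V$, the function $\phi_i$ is automorphic and attains that constant on $\Omega_i$. Then $V\cap\mathrm{Graph}(\boldsymbol\phi)$ is Zariski dense in $V$.*

The condition on dimensions is vacuous for a single group. It also holds for any collection of cofinite Fuchsian groups, arithmetic or not. For $j$ we obtain the following.

**Corollary 1.2.** *Let $V$ be broad. Assume that the coordinates $x_i$ are non-constant on $V$ and that no two of them are related by an element of $\mathrm{PGL}_2(\mathbb Q)$. Then $V\cap\mathrm{Graph}(j)$ is Zariski dense in $V$.*

### 1.2. Broadness and freeness

The main theorem of [Asl] is Corollary 1.2 under two further assumptions: no $y_i$ is constant, and no modular equation $\Phi_N(y_i,y_k)=0$ holds on $V$. Thus only the half of freeness that concerns the inputs is needed.

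Broadness is usually justified by a Schanuel-type conjecture. For Theorem 1.1(a) it is necessary unconditionally. At a transverse point, the functions $y_i-\phi_i(x_i)$ have independent differentials on $V$. Those with $i\in I$ factor through the projection to $(\mathbf x_I,\mathbf y_I)$, so this projection has dimension at least $|I|$. Hence *an input-free variety with no constant coordinate is broad if and only if it meets the graph transversely at some point.*

### 1.3. Groups of different dimensions

The hypothesis on dimensions cannot be omitted. Let $\Gamma_1=\langle z\mapsto z+3,\ z\mapsto-1/z\rangle$. This is the orientation-preserving part of the group generated by the reflections in the sides of
$$P=\{0<\operatorname{Re}z<3/2,\ |z|>1\}.$$
It is admissible, of dimension less than $1$.

Let $f$ map $P$ conformally onto the right half-plane, commuting with complex conjugation and increasing on $P\cap\mathbb R$. Schwarz reflection extends $f$ to an automorphic function for $\Gamma_1$. All the reflections involved, in the source and in the target, preserve the sign of the imaginary part. So $\operatorname{Im}f(z)\cdot\operatorname{Im}z\ge0$, and every solution of $f(z)=-z$ is real.

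Take $\phi_1=f$ and $\phi_2=j$. The variety $y_1=-x_1$, $x_2=x_1^2$ is broad and input-free, and has no constant coordinate. It misses $\mathrm{Graph}(\boldsymbol\phi)$, because $j$ is undefined on $\mathbb R$.

### 1.4. Overview of earlier work

Existential Closedness problems go back to Zilber's work on complex exponentiation. Aslanyan and Kirby [AK] formulated the conjecture for $j$, together with a version involving $j'$ and $j''$. Eterović and Herrero [EH] treated varieties projecting dominantly to the inputs. Gallinaro [Gal] brought Ratner's theorem into the subject and treated products of a real Möbius variety with another variety. Eterović and Zhao [EZ] extended results of these two kinds to Shimura varieties.

Aslanyan [Asl] then proved the full statement for $j$ on $\mathbb C\setminus\mathbb R$, and predicted an extension to cofinite Fuchsian groups. Theorem 1.1 confirms that prediction. It also covers groups of infinite covolume, to which Ratner's theorems do not apply.

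The conjecture with derivatives was proved for $n=1$ by Aslanyan, Eterović and Mantova [AEM]. For every $n$, Theorem 1.1 solves, on $\mathbb C\setminus\mathbb R$, those systems in which each triple $(j,j',j'')$ enters through a single function of weight zero. We do not prove the general conjecture with derivatives, and we do not treat geometrically infinite groups. The elementary groups, which we also exclude, lead back to Zilber's conjecture and its elliptic analogue.

### 1.5. Overview of the proof and two auxiliary theorems

We follow the strategy of [Asl]. The system is put in triangular form, and its independent inputs are sent towards the limit set. Each dependent input then approaches either an ordinary point or a limit point. One obtains a limit system, and Rouché's theorem transfers a solution back.

The dependent inputs that approach the limit set are the difficulty. Our first auxiliary theorem shows that they occur only for round circles. Throughout, lines count as circles.

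**Theorem 1.3 (Rigidity).** *Let $\Gamma_1,\dots,\Gamma_m,\Gamma'$ be admissible groups of the same dimension. Let $U\subseteq\mathbb C^m$ be a polydisc meeting $\boldsymbol\Lambda=\Lambda_1\times\dots\times\Lambda_m$, and let $F\colon U\to\mathbb C$ be holomorphic and non-constant, with $F(U\cap\boldsymbol\Lambda)\subseteq\Lambda'$. Then at least one of the following holds.*

1. *$F=gz_l$ for some $l$ and some commensuration $g$ from $\Gamma_l$ to $\Gamma'$.*
2. *$\Lambda'$ is a circle, and so is every $\Lambda_l$ with $\partial F/\partial z_l\not\equiv0$.*

To describe the limit system, let $\phi=R(f,f''/(f')^2)$ and define meromorphic functions on $\Omega\times\hat{\mathbb C}$ by
$$\omega(\tau,s)=\frac{f''(\tau)}{f'(\tau)^2}+\frac{2}{(\tau-s)f'(\tau)},\qquad \Phi(\tau,s)=R\bigl(f(\tau),\omega(\tau,s)\bigr).$$
A *frame* in a component $D$ of $\Omega$ is a Möbius map $h$ such that $h(\mathrm i)\in D$, $h(\infty)\in\Lambda$, and $\Phi$ is holomorphic at $(h(\mathrm i),h(\infty))$. If $\Lambda$ is a circle, we also require $h$ to map the upper half-plane $\mathbb H$ onto $D$. For $\xi$ near $\mathrm i$, put
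$$\phi^h(\xi)=\Phi(h(\xi),h(\infty)).$$
We call $\phi^h(\mathrm i)$ the *value* of the frame and $(\phi^h)'(\mathrm i)$ its *slope*.

**Theorem 1.4 (Approximation).** *Let $I=\{1,\dots,m\}\sqcup T$ be finite. For $k\in I$ let $\phi_k$ be quasi-automorphic for an admissible group $\Gamma_k$, all the groups having the same dimension. Let $U\subseteq\mathbb C^m$ be a polydisc meeting $\boldsymbol\Lambda=\Lambda_1\times\dots\times\Lambda_m$. Let $F_k$, $k\in I$, be non-constant holomorphic functions on $U$ such that:*

- *$F_l=z_l$ for $l\le m$;*
- *$F_k(U\cap\boldsymbol\Lambda)\subseteq\Lambda_k$ for all $k$;*
- *no two of the $F_k$ are related by a commensuration.*

*Let $\sigma(k)$ be the least $l$ with $\partial F_k/\partial z_l\not\equiv0$, and fix a component $D_l$ of $\Omega_l$ for each $l\le m$.*

*Then for every $\mathbf r$ outside a meagre subset of $U\cap\boldsymbol\Lambda$ there are components $D_k$ of $\Omega_k$, $k\in T$, with the following property. Given any frames $h_k$ in $D_k$, $k\in I$, there are Möbius maps $\zeta_{l,\nu}$ such that, as $\nu\to\infty$,*
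$$\zeta_{l,\nu}(\xi_l)\to r_l,\qquad \phi_k\bigl(F_k(\zeta_{1,\nu}\xi_1,\dots,\zeta_{m,\nu}\xi_m)\bigr)\to\phi_k^{h_k}(\xi_{\sigma(k)})$$
*for all $l\le m$ and $k\in I$. These functions are holomorphic, and the convergence is uniform, on a fixed neighbourhood of $(\mathrm i,\dots,\mathrm i)$.*

For circles this adapts the modular approximation theorem of [Asl]. The use of the horocycle flow, of osculating Möbius maps and of successively faster variables is taken from there.

Two further points differ from [Asl]. First, a uniqueness lemma for equivariant maps supplies frames with prescribed values. It also yields the form of Ax–Schanuel that we need from a general theorem of [BCFN]. Second, we make the limit system non-degenerate by varying the slopes of the frames, and this is why no freeness of the outputs is required. The possibility of varying the limiting Möbius map is noted for $n=2$ in [Asl, §3.1], but is not used there.

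The proof of Theorem 1.3 combines Patterson–Sullivan measures with two familiar devices of conformal dynamics: magnification at a density point, and the construction of a flow from symmetries close to the identity. See [Lev, DFG] for related rigidity results for Julia sets.

### 1.6. Structure of the paper

- Section 2 collects preliminaries and derives the Ax–Schanuel inequality.
- Section 3 illustrates the method on two equations.
- Section 4 proves Theorem 1.1, assuming Theorem 1.4.
- Section 5 proves Theorem 1.3.
- Section 6 proves Theorem 1.4.

## 2. Preliminaries

### 2.1. Notation and conventions

Varieties are complex, quasi-projective and irreducible. Bold letters denote tuples, $\mathrm i$ is the imaginary unit, and $\operatorname{td}$ is transcendence degree over $\mathbb C$. The Euclidean disc with centre $p$ and radius $\epsilon$ is $B(p,\epsilon)$.

We use Goursat's lemma in the following form. If $G$ is a non-abelian simple group and a proper subgroup of $G^N$ surjects onto every factor, then its projection to some pair of factors is the graph of an automorphism.

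### 2.2. Kleinian groups

The following facts are classical; see [MT], and [Ahl] for (3).

**Fact 2.1.** *Let $\Gamma$ be a non-elementary Kleinian group with $\Omega\ne\emptyset$.*

1. *$\Lambda$ is perfect and nowhere dense, and has positive logarithmic capacity. The pairs of attracting and repelling fixed points of loxodromic elements are dense in $\Lambda\times\Lambda$.*
2. *If $\gamma_\nu\in\Gamma$ are distinct and $K\subseteq\Omega$ is compact, then the spherical diameter of $\gamma_\nu K$ tends to $0$.*
3. *If $\Gamma$ is finitely generated, then $\Omega/\Gamma$ has finite hyperbolic area. For each component $D$, the quotient $D/\Gamma_D$ is an algebraic curve with finitely many branch values, and the limit set of $\Gamma_D$ is $\partial D$.*

In the situation of (3), $\Gamma_D$ is non-elementary. Its subgroups of finite index are therefore Zariski dense in $\mathrm{PSL}_2(\mathbb C)$.

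There are only countably many commensurations between two admissible groups. Indeed, a commensuration sends loxodromic fixed points of some $\Gamma_D$ to loxodromic fixed points of $\Gamma'$, and is determined by three of these values.

Next we use the upper half-space model $\mathbb C\times(0,\infty)$ of hyperbolic space.

**Fact 2.2** ([Bow] for (1), [Sul] and [SV, Thm. 2] for (2), [Bea] for (3)). *Let $\Gamma$ be admissible of dimension $\delta$.*

1. *There is a $\Gamma$-invariant family of disjoint horoballs, one at each parabolic fixed point and forming finitely many orbits, such that $\Gamma$ acts cocompactly on the part of the convex hull of $\Lambda$ outside them. If $\infty$ is a parabolic point of rank one, fixed by $z\mapsto z+1$, then $\Lambda\cap\mathbb C$ lies in a horizontal strip. Let $d(p,\epsilon)$ be the distance from $(p,\epsilon)$ to the complement of the horoballs. Every non-parabolic $p\in\Lambda\cap\mathbb C$ is conical, that is, $\liminf_{\epsilon\to0}d(p,\epsilon)<\infty$.*
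2. *There is a non-atomic probability measure $\mu$ on $\Lambda$ such that*
$$\mu(B(p,\epsilon))\asymp\epsilon^\delta e^{(k-\delta)d(p,\epsilon)},\tag{2.1}$$
*uniformly for $0<\epsilon<1$ and for $p$ in a bounded part of $\Lambda\cap\mathbb C$. Here $k\in\{1,2\}$ is the rank of the horoball containing $(p,\epsilon)$, if there is one.*
3. *If $\Lambda$ is a proper subset of a circle, then $\delta<1$.*

### 2.3. Quasi-automorphic functions

Every Möbius map $h$ satisfies $h''/(h')^2=2/(h-h(\infty))$. Hence
$$\omega(h(\xi),h(\infty))=\frac{(f\circ h)''(\xi)}{(f\circ h)'(\xi)^2}.$$
The right-hand side does not change when $h$ is replaced by $\gamma h$ with $\gamma\in\Gamma$. So $\omega$ and $\Phi$ are invariant under the diagonal action of $\Gamma$. In particular,
$$\phi(z)=\Phi(z,\infty)=\Phi(\gamma z,\gamma\infty)\qquad(\gamma\in\Gamma).\tag{2.2}$$

Let $D^\circ$ be obtained from a component $D$ by deleting the orbits of $\infty$ and of the poles and critical points of $f$. Then $Y=D^\circ/\Gamma_D$ is a smooth algebraic curve, $D^\circ\to Y$ is an unramified covering, and $f$ is a local coordinate everywhere on $Y$.

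### 2.4. Equivariant maps

**Fact 2.3** (see [Nev]). *A holomorphic function on the unit disc that omits a compact set of positive capacity is a quotient of bounded holomorphic functions. Such a quotient has finite non-tangential limits almost everywhere, and it vanishes identically if these limits vanish on a set of positive measure.*

**Lemma 2.4.** *Let $X$ be a smooth variety with universal cover $\tilde X$, let $\Delta$ be a non-elementary Kleinian group, and let $\rho\colon\pi_1(X)\to\Delta$ be a homomorphism. If $\tau,s\colon\tilde X\to\Omega(\Delta)$ are holomorphic and $\rho$-equivariant, and $\tau$ is non-constant, then $\tau=s$.*

*Proof.* Through any point where $d\tau\ne0$ there is a smooth algebraic curve along which $\tau$ is non-constant. So we may assume that $X$ is a curve. By Picard's theorem $\tilde X$ is the unit disc, and $\pi_1(X)$ acts on it as a lattice. After conjugating $\Delta$ we may assume $\infty\in\Lambda(\Delta)$. Then Fact 2.3 applies to $\tau$ and $s$.

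Almost every point $e$ of the unit circle has the following three properties:

- both functions have finite non-tangential limits at $e$;
- the limit of $\tau$ is not in the countable set $\Delta\tau(0)$;
- $e$ is the non-tangential limit of a sequence $\beta_\nu(0)$ with $\beta_\nu\in\pi_1(X)$.

By the second property, $\rho(\beta_\nu)$ has no constant subsequence. By Fact 2.1(2), the points $\tau(\beta_\nu0)=\rho(\beta_\nu)\tau(0)$ and $s(\beta_\nu0)=\rho(\beta_\nu)s(0)$ have the same limit. Thus $\tau-s$ has boundary value $0$ almost everywhere, and $\tau=s$. ∎

### 2.5. Ax–Schanuel

We use a theorem of Blázquez-Sanz, Casale, Freitag and Nagloo. The form below follows from their statement because semisimple groups are sparse in their sense, and the Galois group of a connection contains its monodromy group.

**Fact 2.5** ([BCFN, Thm. A]). *Let $P\to X$ be an algebraic principal bundle over a smooth variety, with semisimple group $\mathbf G$. Suppose it carries an algebraic flat principal connection with Zariski dense monodromy. Let $\mathcal V$ be a connected complex submanifold of a horizontal leaf whose projection is Zariski dense in $X$. Then the Zariski closure of $\mathcal V$ has dimension at least $\dim\mathcal V+\dim\mathbf G$.*

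The next statement is due to Pila and Tsimerman [PT] for $j$, and is [BCFN, Thm. D] for a single Fuchsian group of the first kind.

**Proposition 2.6.** *For $1\le i\le N$, let $f_i$ be automorphic for an admissible group $\Gamma_i$. Let $t_i$ be non-constant holomorphic functions on a polydisc, with values in $\Omega_i$, no two of them related by a commensuration. Let $q$ be the generic rank of $(t_1,\dots,t_N)$. Then*
$$\operatorname{td}\,\mathbb C\bigl(t_i,f_i(t_i),f_i'(t_i),f_i''(t_i):i\le N\bigr)\ge3N+q.$$
*Consequently, for quasi-automorphic functions $\phi_i$,*
$$\operatorname{td}\,\mathbb C\bigl(t_i,\phi_i(t_i):i\le N\bigr)\ge N+q.\tag{2.3}$$

*Proof.* Shrink the polydisc so that $t_i$ takes values in $D_i^\circ$, for a component $D_i$, and $\mathbf t$ is a submersion onto a submanifold. Put $Y_i=D_i^\circ/(\Gamma_i)_{D_i}$.

Let $P_i\to Y_i$ be the principal $\mathrm{PSL}_2(\mathbb C)$-bundle of $2$-jets of local biholomorphisms from $Y_i$ to $\hat{\mathbb C}$. The Schwarzian derivative of $z$ with respect to $f_i$ is a rational function on $Y_i$. The corresponding Schwarzian equation defines an algebraic flat principal connection on $P_i$. One of its leaves consists of the jets of the local inverses of $D_i^\circ\to Y_i$.

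The map $\mathbf t$ therefore parametrises a $q$-dimensional submanifold $\mathcal V$ of a leaf in $\prod P_i$. Since $dz/df=1/f'$ and $d^2z/df^2=-f''/(f')^3$, the dimension of its Zariski closure is the transcendence degree in question.

Let $X$ be the smooth locus of the Zariski closure of the projection of $\mathcal V$ to $\prod Y_i$. Shrinking again, we assume $\mathcal V$ lies over $X$. The maps $X\to Y_i$ lift to maps $\tau_i\colon\tilde X\to D_i^\circ$ that agree with $t_i$ along $\mathcal V$. They are equivariant for the monodromy representations $\rho_i\colon\pi_1(X)\to(\Gamma_i)_{D_i}$. As $X\to Y_i$ is dominant, the image of $\rho_i$ has finite index.

If the joint image of the $\rho_i$ is Zariski dense in $\mathrm{PSL}_2(\mathbb C)^N$, then Fact 2.5 gives the inequality. Otherwise, Goursat's lemma gives $i\ne k$ and a Möbius map $g$ with $\rho_k=g\rho_ig^{-1}$. Let $\Delta$ be the image of $\rho_k$. By Fact 2.1(3), both $D_k$ and $gD_i$ are components of $\Omega(\Delta)$. Lemma 2.4 gives $\tau_k=g\tau_i$, so these two components coincide. Then $g$ is a commensuration and $t_k=gt_i$, contrary to the hypothesis.

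The case $N=1$ shows that $z,f,f',f''$ are algebraically independent on every component. So each $\phi_i(t_i)$ is non-constant, and the triple $(f_i,f_i',f_i'')(t_i)$ has transcendence degree at most $2$ over it. This gives (2.3). ∎

### 2.6. Rouché's theorem

We need the following standard consequence of Rouché's theorem in several variables.

**Fact 2.7.** *Let $S_\nu$ be holomorphic maps to $\mathbb C^m$ that converge uniformly to $S$ near $\boldsymbol\xi\in\mathbb C^m$. If $\boldsymbol\xi$ is an isolated zero of $S$, then for large $\nu$ the map $S_\nu$ has a zero $\boldsymbol\xi_\nu$, with $\boldsymbol\xi_\nu\to\boldsymbol\xi$. If the Jacobian of $S$ at $\boldsymbol\xi$ is non-zero, then for large $\nu$ so is that of $S_\nu$ at $\boldsymbol\xi_\nu$.*

## 3. Special cases and examples

The two examples below show the two mechanisms of the proof separately. They are not used later.

### 3.1. A limit set that is not a circle

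Let $f$ be automorphic for an admissible group whose limit set is not a circle, and consider
$$f(z)+f(z^2)=z.$$
By Theorem 1.3 there is $r\in\Lambda\cap\mathbb C$ with $r^2\in\Omega$. After moving $r$ slightly in $\Lambda$, we can write $r-f(r^2)=f(\tau)$ with $f'(\tau)\ne0$. Choose $\gamma_\nu\in\Gamma$ tending to the constant $r$ near $\tau$. Under the substitution $z=\gamma_\nu\xi$, the equation converges to $f(\xi)=r-f(r^2)$. This has a simple root at $\tau$, so Fact 2.7 applies.

### 3.2. A circle, with a relation between the outputs

Let $\phi=E_2E_4/E_6$, and consider $\phi(z)=\phi(z^2)$. Squaring preserves the real line, so both inputs approach the limit set. By Theorem 1.4, suitable substitutions make the equation converge to
$$\phi^{h_1}(\xi)=\phi^{h_2}(\xi).$$
Lemma 4.4 below lets us choose frames $h_1,h_2$ with the same value and different slopes. Then $\mathrm i$ is a simple root, and Fact 2.7 again gives solutions.

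## 4. Proof of the main theorem

In this section we deduce Theorem 1.1 from Theorem 1.4. The steps are as follows.

1. We choose a triangular set of independent coordinates on $V$.
2. We parametrise a Zariski dense part of $V$, solving along the way the equations whose inputs can be kept away from the limit set.
3. We choose frames for which the limit of the remaining equations has a non-degenerate solution.
4. We transfer this solution back and check transversality.

Fix $V$ as in Theorem 1.1(b), which includes case (a). Fix also a non-empty Zariski open subset $V^\circ\subseteq V$. We look for a solution in $V^\circ$.

### 4.1. Reductions

For $\dim V=n$ the following lemma appears in [Asl, §4.1], where the statement is credited to Kirby. Our proof works in any dimension.

**Lemma 4.1.** *After reordering the indices, there is $m\ge1$ such that $x_1,\dots,x_m,y_{m+1},\dots,y_n$ are algebraically independent on $V$, and each $x_k$ with $k>m$ is algebraic over $\mathbb C(x_1,\dots,x_m,y_{m+1},\dots,y_{k-1})$.*

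*Proof.* Elements of $\mathbb C(V)$ are algebraically independent exactly when their differentials are linearly independent. Rado's theorem [Rad] says that finite sets of vectors $A_1,\dots,A_n$ have independent representatives if every union $\bigcup_{i\in I}A_i$ has rank at least $|I|$. By broadness, it applies to $A_i=\{dx_i,dy_i\}$.

So there is a set $B$ such that the $dx_l$ with $l\in B$ and the $dy_k$ with $k\notin B$ are independent. Take $B$ as large as possible. For $k\notin B$, the differential $dx_k$ lies in the span of this family, since otherwise we could add $k$ to $B$. Write
$$dx_k\equiv\sum_{k'\notin B}a_{kk'}\,dy_{k'}\quad\text{modulo the span of the } dx_l,\ l\in B.$$
Every principal minor of $(a_{kk'})$ vanishes, since otherwise we could add its index set to $B$.

Draw an edge $k\to k'$ when $a_{kk'}\ne0$. A shortest directed cycle has no chords, so its vertices would give a non-zero principal minor. Hence there are no directed cycles, and we can order the indices so that $B=\{1,\dots,m\}$ and $a_{kk'}=0$ for $k'\ge k$. Finally, $m\ge1$ because $x_1$ is not constant. ∎

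Complete these $n$ coordinates to a transcendence basis of $\mathbb C(V)$ by adding further coordinates. Shrink $V^\circ$ so that it is smooth and this basis is a system of local coordinates at each of its points.

### 4.2. Analytic maps

We work with variables $\mathbf z=(z_1,\dots,z_m)$ and with further complex variables, introduced as we go. Let $Z$ be the set of points with $\mathbf z\in\boldsymbol\Lambda=\Lambda_1\times\dots\times\Lambda_m$. All polydiscs in this subsection are required to meet $Z$.

Each $\Lambda_l$ is perfect. So the zero set of a non-zero holomorphic function on a polydisc $U$ meets $Z\cap U$ in a nowhere dense subset, and we can always shrink $U$ to avoid it.

It follows that an embedding of a field into the field $\mathcal M(U)$ of meromorphic functions extends to any finite extension, after shrinking $U$. To see this, avoid the poles of the coefficients of the minimal polynomial of a primitive element, and the zeros of its discriminant. Then choose a holomorphic root.

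The next construction is modelled on [Asl, §4.3].

**Proposition 4.2.** *There are a partition $\{m+1,\dots,n\}=J\sqcup T$, a polydisc $U$ in variables $(\mathbf z,\mathbf w,\mathbf v)$ with $\mathbf w=(w_k)_{k\in T}$, and a holomorphic map*
$$\Psi=(z_1,\dots,z_m,F_{m+1},\dots,F_n;\ Q_1,\dots,Q_m,G_{m+1},\dots,G_n)\colon U\to V^\circ$$
*with Zariski dense image, such that:*

- *for $k\in J$, we have $F_k(U)\subseteq\Omega_k$ and $G_k=\phi_k\circ F_k$;*
- *for $k\in T$, the function $F_k$ depends only on $\mathbf z$, $F_k(Z\cap U)\subseteq\Lambda_k$, and $G_k=w_k$.*

*Proof.* Put $K_k=\mathbb C(x_1,\dots,x_k,y_{m+1},\dots,y_k)\subseteq\mathbb C(V)$. We recursively construct embeddings $\iota\colon K_k\to\mathcal M(U)$ over $\mathbb C$, starting from $\iota(x_l)=z_l$ on $K_m$. We shrink $U$ whenever necessary to make the functions holomorphic.

Suppose $\iota$ is defined on $K_{k-1}$. Extend it to the finite extension $K_{k-1}(x_k)$, and put $F_k=\iota(x_k)$.

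**Case 1.** $F_k(Z\cap U)\subseteq\Lambda_k$.

Since $\Lambda_k$ has empty interior, $F_k(\mathbf z,\cdot)$ is constant for each $\mathbf z\in\boldsymbol\Lambda$. Its $\mathbf w$-derivatives vanish on $Z\cap U$, and hence identically. Put $k$ in $T$, adjoin a new variable $w_k$, and set $\iota(y_k)=G_k=w_k$. This extends $\iota$ to $K_k$.

**Case 2.** $F_k(Z\cap U)\not\subseteq\Lambda_k$.

Shrink $U$ so that $F_k(U)\subseteq\Omega_k$. Put $k$ in $J$ and let $G_k=\phi_k\circ F_k$. The following claim allows us to extend $\iota$ by $\iota(y_k)=G_k$.

**Claim 4.3.** *The functions $z_1,\dots,z_m,G_{m+1},\dots,G_k$ are algebraically independent.*

Here $J$ and $T$ denote the sets constructed so far. Since $\iota$ is injective and $V$ is input-free, the functions $F_i$ with $i\in J$ satisfy the hypotheses of Proposition 2.6. Let $q$ be their generic rank, and let $L=\mathbb C(F_i,G_i:i\in J)$. By (2.3), $\operatorname{td}L\ge|J|+q$.

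The differential of any element of $L$ lies in the span of the $dF_i$, $i\in J$. Among the variables $\mathbf z,\mathbf w$ we can choose $m+|T|-q$ whose differentials are independent modulo this span. These variables are algebraically independent over $L$. Therefore
$$\operatorname{td}L(\mathbf z,\mathbf w)\ge|J|+m+|T|=k.$$
By Lemma 4.1, the field $L(\mathbf z,\mathbf w)$ is algebraic over $\mathbb C(\mathbf z,G_{m+1},\dots,G_k)$. This proves the claim.

After step $n$, send the remaining members of the transcendence basis to new variables $\mathbf v$, and extend $\iota$ to $\mathbb C(V)$. Put $Q_l=\iota(y_l)$ for $l\le m$. Since $\iota$ is injective, $\Psi$ has Zariski dense image in $V$. A last shrinking gives $\Psi(U)\subseteq V^\circ$. ∎

The point $\Psi(\mathbf z,\mathbf w,\mathbf v)$ lies on $\mathrm{Graph}(\boldsymbol\phi)$ as soon as
$$\phi_l(z_l)=Q_l(\mathbf z,\mathbf w,\mathbf v)\quad(l\le m),\qquad w_k=\phi_k(F_k(\mathbf z))\quad(k\in T).\tag{4.1}$$

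### 4.3. Values and slopes

**Lemma 4.4.** *Let $\phi$ be quasi-automorphic for an admissible group, and let $D$ be a component of $\Omega$.*

*(a) All but finitely many $c\in\mathbb C$ are the value of a frame in $D$ with non-zero slope.*

*(b) If $\Lambda$ is a circle, then there is a dense open set of $c\in\mathbb C$ that are the common value of two frames in $D$ with different non-zero slopes.*

*Proof.* (a) Every pair $(\tau,s)\in D\times\Lambda$ at which $\Phi$ is holomorphic equals $(h(\mathrm i),h(\infty))$ for some frame $h$. So we need such a pair with $\Phi=c$ and $\partial\Phi/\partial\tau\ne0$.

The function $\omega$ identifies the quotient of $\{(\tau,s)\in D^\circ\times\hat{\mathbb C}:s\ne\tau\}$ by $\Gamma_D$ with $Y\times\mathbb C$. On this surface $\Phi$ is a non-constant rational function. For all but finitely many $c$, the level set $\Phi=c$ in the locus where $\Phi$ is regular is non-empty, and $d\Phi$ does not vanish on it. Let $W$ be a component of this smooth curve. Then $\tau$ and $s$ are equivariant holomorphic maps on $\tilde W$.

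We claim that $s$ is non-constant and takes a value in $\Lambda$. If $\tau$ is constant, then $W$ is cofinite in a fibre $\{y\}\times\mathbb C$, and $s$ omits only finitely many values. If $\tau$ is non-constant, then the monodromy group of $W$ has finite index in $\Gamma_D$ and so fixes no point. Hence $s$ is non-constant. Moreover $s\ne\tau$, so by Lemma 2.4 the image of $s$ is not contained in $\Omega$. This proves the claim.

Since $s$ is an open map and $\Lambda$ is perfect, there is a point of $\tilde W$ where $s\in\Lambda$ and $ds\ne0$. At this point $\partial\Phi/\partial\tau\ne0$. Otherwise $d\Phi$ would be a non-zero multiple of $ds$, and $ds$ would vanish on the tangent line to $W$.

(b) Let $h$ be a frame with non-zero slope, and let $\psi_h$ be the inverse of $\phi^h$ near $\mathrm i$. For $\theta$ near the value of $h$, precompose $h$ with the map
$$\xi\mapsto\operatorname{Re}\psi_h(\theta)+\xi\operatorname{Im}\psi_h(\theta).$$
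The result is a frame with value $\theta$ and slope $\operatorname{Im}\psi_h(\theta)/\psi_h'(\theta)$. This slope is continuous in $\theta$. So the set of values admitting two different non-zero slopes is open.

Suppose this set misses some disc. By (a), choose a frame $h_0$ with non-zero slope whose value lies in that disc. For all frames $h$ close to $h_0$, we have
$$\frac{\psi_h'}{\psi_{h_0}'}=\frac{\operatorname{Im}\psi_h}{\operatorname{Im}\psi_{h_0}}$$
on a smaller disc. The left-hand side is holomorphic and the right-hand side is real, so both are constant. Hence $\psi_h=b\circ\psi_{h_0}$ for an affine map $b$. Equivalently,
$$\Phi(hb\,\xi,\,h\infty)=\Phi(h_0\xi,\,h_0\infty)$$
for $\xi$ near $\mathrm i$.

This is a non-trivial algebraic relation over $\mathbb C(\xi)$ between the values of $f,f',f''$ at $hb\,\xi$ and at $h_0\xi$. By Proposition 2.6, $hbh_0^{-1}$ is a commensuration. It sends $h_0(\infty)$ to $h(\infty)$. But there are only countably many commensurations, while $h(\infty)$ ranges over an arc. This is a contradiction. ∎

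### 4.4. The limit equations

Let $C$ be the set of indices $l$ for which $y_l$ is constant on $V$. By Lemma 4.1, $C\subseteq\{1,\dots,m\}$. For each $l\le m$ fix a component $D_l$ of $\Omega_l$. If $l\in C$, choose one on which $\phi_l$ attains the constant $Q_l$, and present $\phi_l$ with $f=\phi_l$ and $R(X,Y)=X$.

Since $V$ is input-free and $\Psi$ has Zariski dense image, the functions $z_1,\dots,z_m$ and $F_k$, $k\in T$, satisfy the hypotheses of Theorem 1.4. By Theorem 1.3, $\Lambda_k$ is a circle for every $k\in T$.

By the Baire category theorem, choose $(\mathbf r,\boldsymbol\theta,\mathbf v_0)\in Z\cap U$ such that:

- $\mathbf r$ avoids the meagre set of Theorem 1.4;
- for $l\le m$ with $l\notin C$, the number $Q_l(\mathbf r,\boldsymbol\theta,\mathbf v_0)$ avoids the finite set of Lemma 4.4(a) for $D_l$;
- for $k\in T$, the number $\theta_k$ lies in the dense open set of Lemma 4.4(b) for both components of $\Omega_k$.

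Theorem 1.4 then provides components $D_k$ for $k\in T$.

For $l\le m$, choose a frame $h_l$ in $D_l$ with value $Q_l(\mathbf r,\boldsymbol\theta,\mathbf v_0)$ and slope $\alpha_l$, where $\alpha_l\ne0$ if $l\notin C$. For $k\in T$, let $h_k$ be a frame in $D_k$ with value $\theta_k$ and slope $\alpha_k$. Define
$$S_l(\boldsymbol\xi)=\phi_l^{h_l}(\xi_l)-Q_l\Bigl(\mathbf r,\ \bigl(\phi_k^{h_k}(\xi_{\sigma(k)})\bigr)_{k\in T},\ \mathbf v_0\Bigr),\qquad l\le m.$$
Each $S_l$ vanishes at $\mathbf i=(\mathrm i,\dots,\mathrm i)$.

**Lemma 4.5.** *The frames $h_k$, $k\in T$, can be chosen so that the matrix $(\partial S_l/\partial\xi_{l'})_{l,l'\notin C}$ is invertible at $\mathbf i$.*

*Proof.* The entries of this matrix are
$$\alpha_l\delta_{ll'}-\sum_{k\in T,\ \sigma(k)=l'}\frac{\partial Q_l}{\partial w_k}(\mathbf r,\boldsymbol\theta,\mathbf v_0)\,\alpha_k.$$
Each $\alpha_k$ with $k\in T$ occurs in at most one column. So the determinant is a polynomial of degree at most one in each of these $\alpha_k$. Its constant term is $\prod_{l\notin C}\alpha_l\ne0$.

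A non-zero polynomial of degree at most one in each variable cannot vanish on a product of two-element sets. By our choice of $\boldsymbol\theta$, two values are available for every $\alpha_k$. ∎

### 4.5. The final step

Apply Theorem 1.4 to these frames, and write $\boldsymbol\zeta_\nu\boldsymbol\xi=(\zeta_{l,\nu}\xi_l)_{l\le m}$. The functions
$$S_{l,\nu}(\boldsymbol\xi)=\phi_l(\zeta_{l,\nu}\xi_l)-Q_l\Bigl(\boldsymbol\zeta_\nu\boldsymbol\xi,\ \bigl(\phi_k(F_k(\boldsymbol\zeta_\nu\boldsymbol\xi))\bigr)_{k\in T},\ \mathbf v_0\Bigr)$$
are holomorphic near $\mathbf i$ for large $\nu$, and converge uniformly to $S_l$.

For $l\in C$, the functions $S_{l,\nu}$ and $S_l$ depend only on $\xi_l$, and $S_l$ is non-constant. Fact 2.7 in one variable gives zeros $\xi_{l,\nu}\to\mathrm i$. Substitute these into the other equations. By Lemma 4.5 and Fact 2.7, those equations have a non-degenerate solution in the remaining variables when $\nu$ is large.

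We have found a solution of (4.1). Its image under $\Psi$ is a point $\mathbf p\in V^\circ\cap\mathrm{Graph}(\boldsymbol\phi)$. Since $V^\circ$ was arbitrary, Theorem 1.1(b) follows.

Now assume $C=\emptyset$, and put $\chi_i=y_i-\phi_i(x_i)$. To prove that $\mathbf p$ is transverse, suppose that $\sum c_i\,d\chi_i=0$ on $T_{\mathbf p}V$.

For $k\in J$, the function $\chi_k\circ\Psi$ vanishes identically. The other functions $\chi_i\circ\Psi$ are the equations (4.1), and our solution of these is non-degenerate in $(\mathbf z,\mathbf w)$. Pulling back by $\Psi$ therefore gives $c_i=0$ for $i\notin J$.

For $k\in J$, Lemma 4.1 shows that $d\chi_k$ equals $dy_k$ plus a combination of $dx_1,\dots,dx_m,dy_{m+1},\dots,dy_{k-1}$. These forms are independent at $\mathbf p$, so the remaining $c_k$ vanish too. This proves Theorem 1.1(a). ∎

## 5. A rigidity theorem for limit sets

In this section we prove Theorem 1.3. The main case is that of one variable, and the argument has three parts.

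1. A limit set other than a circle has no non-trivial local self-embeddings close to the identity.
2. If $F$ embeds a piece of $\Lambda$ in $\Lambda'$, equality of dimensions forces the image to have positive Patterson–Sullivan measure.
3. Magnifying at a density point of the image produces self-embeddings of $\Lambda$ that tend to the identity. By (1), this determines $F$.

### 5.1. Self-embeddings close to the identity

**Lemma 5.1.** *Let $\Gamma$ be admissible, with $\Lambda$ not a circle. Let $H_\nu$ be holomorphic maps converging uniformly to the identity on a disc $U$ that meets $\Lambda$, and suppose $H_\nu(\Lambda\cap U)\subseteq\Lambda$. Then $H_\nu$ is the identity for large $\nu$.*

*Proof.* Suppose, after passing to a subsequence, that no $H_\nu$ is the identity. By Fact 2.1(1), we can change coordinates and shrink $U$ so that $U$ is centred at $0$ and $\Gamma$ contains $z\mapsto\lambda z$ with $|\lambda|>1$. Write
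$$H_\nu(z)=z+\sum_{d\ge0}c_{\nu,d}z^d,\qquad e_\nu=\sup_U|H_\nu(z)-z|.$$
The conjugates
$$H_{\nu,k}(z)=\lambda^kH_\nu(\lambda^{-k}z)=z+\sum_{d\ge0}c_{\nu,d}\lambda^{k(1-d)}z^d$$
map $\Lambda\cap\lambda^kU$ into $\Lambda$.

We claim that some sequence of these conjugates has the form
$$z+\eta\,\bigl(cz^d+o(1)\bigr),\qquad\eta\downarrow0,\quad|c|=1,\tag{5.1}$$
locally uniformly on $\mathbb C$. Let $d_\nu$ be the least $d$ with $c_{\nu,d}\ne0$.

- If some $d_\nu\ge2$, fix that $\nu$ and let $k\to\infty$.
- If $d_\nu=1$ infinitely often, let $\nu\to\infty$ along these indices, with $k$ large in terms of $\nu$.
- If $d_\nu=0$ infinitely often, choose $k$ for each such $\nu$ so that $\sqrt{e_\nu}\le|c_{\nu,0}\lambda^k|<|\lambda|\sqrt{e_\nu}$. Since $|c_{\nu,0}|\le e_\nu$, we have $k\to\infty$. By Cauchy's estimates, the terms with $d\ge1$ sum to $O(e_\nu)$ on compact sets.

In each case we obtain (5.1) by passing to a subsequence along which the argument of the leading coefficient converges.

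By the convergence of Euler's method, for small $t\ge0$ the $\lfloor t/\eta\rfloor$-th iterates of (5.1) converge locally to the time-$t$ flow of the vector field $X=cz^d\,\partial/\partial z$. So the local forward flow of $X$ maps $\Lambda\cap\mathbb C$ into $\Lambda$. The same holds for $\gamma_*X$ away from $\gamma(\infty)$, for any $\gamma\in\Gamma$.

The divisor of $X$ on the sphere has finite non-empty support. As $\Gamma$ is non-elementary, some $\gamma$ does not preserve this support. Then $q=\gamma_*X/X$ is a non-constant rational function.

Discard the finitely many points where one of the two fields vanishes or one of the two flows is unavailable. If $q$ were non-real at a remaining point of $\Lambda$, the two forward flows would fill an open subset of the plane inside $\Lambda$. This is impossible, so $\Lambda\subseteq q^{-1}(\mathbb R\cup\{\infty\})$.

Away from finitely many points, this preimage is a smooth curve. Since $\Lambda$ contains segments of trajectories, some non-empty relatively open part of $\Lambda$ is a smooth arc. The arc contains a loxodromic fixed point. In a coordinate linearising the corresponding element, $\Lambda$ is invariant under arbitrarily large magnifications at this point. A subsequence of the magnified arcs converges to a line. So $\Lambda$ is a circle, a contradiction. ∎

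**Corollary 5.2.** *Let $\Gamma$ and $\Gamma'$ be admissible, with $\Lambda'$ not a circle. Then the group $\Theta$ of Möbius maps preserving $\Lambda'$ is discrete, and every Möbius map $g$ with $g\Lambda=\Lambda'$ is a commensuration.*

*Proof.* Discreteness follows from Lemma 5.1. The limit set of $\Theta$ is $\Lambda'$, so $\Theta$ acts on $\Omega'$ properly discontinuously by hyperbolic isometries. Its subgroups $\Gamma'$ and $g\Gamma g^{-1}$ have quotients of finite area, by Fact 2.1(3). Hence both have finite index in $\Theta$, and their stabilisers of any component of $\Omega'$ are commensurable. ∎

### 5.2. Magnifications

**Lemma 5.3.** *Let $\Gamma$ be admissible, let $p\in\Lambda\cap\mathbb C$, and let $a_\nu(w)=p+\epsilon_\nu w$ with $\epsilon_\nu\in\mathbb C^\times$ tending to $0$. After passing to a subsequence, one of the following holds.*

*(i) The distances $d(p,|\epsilon_\nu|)$ are bounded, and $a_\nu=\gamma_\nu b_\nu$ with $\gamma_\nu\in\Gamma$ and $b_\nu\to b$ in $\mathrm{PSL}_2(\mathbb C)$. In particular, $a_\nu^{-1}\Lambda\to b^{-1}\Lambda$ in the Hausdorff topology.*

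*(ii) The distances tend to infinity, and there are parabolic elements $\pi_\nu\in a_\nu^{-1}\Gamma a_\nu$ tending to the identity. If the horoballs concerned have rank one, then every Hausdorff limit of $a_\nu^{-1}\Lambda$ lies in a circle.*

*Proof.* The map $a_\nu$ sends the point $(0,1)$ of hyperbolic space to $(p,|\epsilon_\nu|)$. This point stays within bounded distance of the convex hull. If $d(p,|\epsilon_\nu|)$ is bounded, cocompactness gives (i).

Otherwise, choose $\gamma_\nu\in\Gamma$ moving these points into one fixed horoball. Let $c$ be a Möbius map sending its base point to $\infty$, such that $c\Gamma c^{-1}$ contains $w\mapsto w+1$. Then
$$c\gamma_\nu a_\nu(w)=p_\nu+M_\nu\,k_\nu(w),$$
where $k_\nu$ is a rotation of the sphere and $M_\nu\to+\infty$. Take for $\pi_\nu$ the conjugate by $k_\nu^{-1}$ of the translation by $1/M_\nu$. In rank one, the finite part of $k_\nu a_\nu^{-1}\Lambda$ lies in a horizontal strip of width $O(1/M_\nu)$. This gives (ii). ∎

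### 5.3. A single variable

**Proposition 5.4.** *Let $\Gamma$ and $\Gamma'$ be admissible of the same dimension $\delta$. Let $F$ be non-constant and holomorphic on a disc $U$ that meets $\Lambda$, with $F(\Lambda\cap U)\subseteq\Lambda'$. Then either both limit sets are circles, or neither is and $F$ is a Möbius map with $F\Lambda=\Lambda'$.*

*Proof.* Shrink $U$ so that $F$ is injective near $\overline U$. Put $E=F(\Lambda\cap U)$, and let $\mu,\mu'$ be the measures of Fact 2.2. Given $r\in\Lambda\cap U$ and $\epsilon_\nu\downarrow0$, write
$$p=F(r),\qquad a_\nu(w)=r+\epsilon_\nu w/F'(r),\qquad a_\nu'(w)=p+\epsilon_\nu w,\qquad F_\nu=(a_\nu')^{-1}Fa_\nu.$$
Both $F_\nu$ and $F_\nu^{-1}$ tend to the identity locally uniformly on $\mathbb C$.

**Claim 1.** *If $\Lambda'$ is a circle, then so is $\Lambda$. In all cases, $\mu'(E)>0$.*

Let $r$ be conical, and choose $\epsilon_\nu$ so that $a_\nu$ is of type (i) in Lemma 5.3. Every Hausdorff limit of $(a_\nu')^{-1}\Lambda'$ then contains $b^{-1}\Lambda$. If $\Lambda'$ is a circle, it follows that $\Lambda$ lies in a circle. Since $\delta=1$ in this case, $\Lambda$ is a circle by Fact 2.2(3).

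Next, $\mu'(B(p,\epsilon_\nu))/\epsilon_\nu^\delta$ is bounded away from $0$. If it were not, (2.1) would give a subsequence along which $a_\nu'$ is of type (ii), with rank $1<\delta$. Then $b^{-1}\Lambda$ would lie in a circle, which contradicts $\delta>1$.

Let $\mu_F$ be the image under $F$ of the restriction of $\mu$ to $U$. Since $a_\nu$ is of type (i), formula (2.1) gives $\mu_F(B(p,\epsilon_\nu))=O(\epsilon_\nu^\delta)$. Almost every $r$ is conical, so
$$\limsup_{\epsilon\to0}\frac{\mu'(B(p,\epsilon))}{\mu_F(B(p,\epsilon))}>0\qquad\text{for $\mu_F$-almost every }p.$$
If $\mu'(E)$ were $0$, the two measures would be mutually singular. Besicovitch's differentiation theorem would then make this ratio tend to $0$ for $\mu_F$-almost every $p$. This proves the claim.

We now choose $r$ afresh, so that $p=F(r)$ is conical for $\Gamma'$ and is a $\mu'$-density point of $E$. Choose $\epsilon_\nu$ so that $a_\nu'=\gamma_\nu'b_\nu'$ is of type (i), with $b_\nu'\to b'$. Put $L=(b')^{-1}\Lambda'$.

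**Claim 2.** *Every Hausdorff limit of $a_\nu^{-1}\Lambda$ agrees with $L$ on $\mathbb C$.*

Since $F_\nu^{\pm1}$ tend to the identity, it suffices to prove this for the closures of $(a_\nu')^{-1}E$. Their limits lie in $L$, because $E\subseteq\Lambda'$.

Suppose that a disc $B(w,2\eta)$ with $w\in L$ misses $(a_\nu')^{-1}E$ for infinitely many $\nu$. For large such $\nu$, its image under $a_\nu'$ contains a disc of radius $\eta\epsilon_\nu$ that is centred on $\Lambda'$ and misses $E$. This disc lies in $B(p,M\epsilon_\nu)$ for a fixed $M$. The points of hyperbolic space attached to these two discs are within bounded distance of $(p,\epsilon_\nu)$. By (2.1), both discs have $\mu'$-measure comparable to $\epsilon_\nu^\delta$. This contradicts the choice of $p$ as a density point, and proves the claim.

If $\Lambda$ is a circle, Claim 2 shows that $\Lambda'$ is one too. So from now on neither is a circle.

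Pass to a subsequence along which $a_\nu^{-1}\Lambda$ converges. The limit is $L$ or $L\cup\{\infty\}$, and its non-isolated points form $L$.

Suppose $a_\nu$ is of type (ii). Write $\pi_\nu=\exp X_\nu$ with $X_\nu\to0$, and assume $X_\nu/\|X_\nu\|\to X$. For every real $t$, suitable powers of $\pi_\nu$ converge to $\exp(tX)$. So this one-parameter group preserves $L$, contrary to Corollary 5.2.

Hence $a_\nu=\gamma_\nu b_\nu$ is of type (i), and $b^{-1}\Lambda=L$. The Möbius map $g=b'b^{-1}$ sends $\Lambda$ onto $\Lambda'$. The maps
$$H_\nu=g^{-1}(\gamma_\nu')^{-1}F\gamma_\nu=g^{-1}b_\nu'F_\nu b_\nu^{-1}$$
send points of $\Lambda$ into $\Lambda$, and they converge to the identity locally uniformly away from $b(\infty)$. By Lemma 5.1, $H_\nu$ is the identity for large $\nu$. Thus $F=\gamma_\nu'g\gamma_\nu^{-1}$. ∎

### 5.4. The general case

*Proof of Theorem 1.3.* Suppose that alternative (2) fails. Then there is $l$ with $\partial F/\partial z_l\not\equiv0$ such that $\Lambda_l$ and $\Lambda'$ are not both circles. Choose $\mathbf r\in U\cap\boldsymbol\Lambda$ at which this derivative is non-zero.

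Fix the variables other than $z_l$ at limit points close to the corresponding coordinates of $\mathbf r$. By Proposition 5.4, $\Lambda'$ is not a circle, and the resulting function of $z_l$ is a Möbius map sending $\Lambda_l$ onto $\Lambda'$. By Corollary 5.2, such maps are commensurations and form a discrete set. So we obtain the same map $g$ for all nearby choices of the other variables.

Therefore $F=gz_l$ on a neighbourhood of $\mathbf r$ in $\boldsymbol\Lambda$. Since $\boldsymbol\Lambda$ is a product of perfect sets, the identity holds on $U$. ∎

## 6. An approximation theorem for quasi-automorphic functions

In this section we prove Theorem 1.4. We first move one variable while the others stay fixed, and then move all of them.

### 6.1. Ratner's theorem and a consequence

Let $G=\mathrm{PSL}_2(\mathbb R)$ and $u_t(\xi)=\xi+t$.

**Fact 6.1** ([Rat, Thms. A and B], [DS]). *Let $\Delta_1,\dots,\Delta_N$ be lattices in $G$, and let $x$ be the identity coset in $\prod_k\Delta_k\backslash G$. There is a closed connected subgroup $H\le G^N$, containing all $(u_t,\dots,u_t)$, such that $xH$ is closed and carries an $H$-invariant probability measure. The forward orbit of $x$ under this flow equidistributes with respect to that measure. If $N=1$ and $\infty$ is not a parabolic fixed point of $\Delta_1$, then $H=G$.*

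For the modular group, the next lemma is proved in [Asl, §6.1], and the argument carries over.

**Lemma 6.2.** *Assume that $\infty$ is not a parabolic fixed point of any $\Delta_k$. Assume also that $u_a\Delta_iu_a^{-1}$ is not commensurable with $\Delta_k$ for any $i\ne k$ and $a\in\mathbb R$. Then for any $e_1,\dots,e_N\in G$ there are $t_\nu\to+\infty$ and $\beta_{k,\nu}\in\Delta_k$ with $\beta_{k,\nu}u_{t_\nu}\to e_k$ for all $k$.*

*Proof.* It suffices to show that $H=G^N$. By the case $N=1$, the invariant measure on $xH$ projects to Haar measure on each $\Delta_k\backslash G$. So each projection of $H$ has positive Haar measure, and therefore equals $G$.

If $H\ne G^N$, Goursat's lemma shows that its projection to some pair $(i,k)$ is $\{(g,vgv^{-1}):g\in G\}$, with $v\in\mathrm{PGL}_2(\mathbb R)$. This $v$ commutes with every $u_t$, so $v=u_a$ for some $a$. The projection of $xH$ to this pair of factors is an orbit with a finite invariant measure. Hence its stabiliser $\Delta_i\cap v^{-1}\Delta_kv$ is a lattice in $G$. Then $v\Delta_iv^{-1}$ and $\Delta_k$ are commensurable, a contradiction. ∎

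### 6.2. Moving a single variable

We adopt the notation of Theorem 1.4. Choose $\mathbf r\in U\cap\boldsymbol\Lambda$ such that, for all $k\in I$ and all $i\in I\setminus\{k\}$:

- $\partial F_k/\partial z_{\sigma(k)}$ does not vanish at $\mathbf r$;
- $F_k(\mathbf r)$ is not a parabolic fixed point of $\Gamma_k$;
- no commensuration from $\Gamma_i$ to $\Gamma_k$ sends $F_i(\mathbf r)$ to $F_k(\mathbf r)$.

These conditions exclude countably many proper analytic subsets of $U$, and hence a meagre subset of $U\cap\boldsymbol\Lambda$.

Fix $l\le m$. For $k$ with $\sigma(k)=l$, let $\hat F_k$ be the function of $z_l$ obtained by fixing the other variables at $\mathbf r$. Once frames $h_k$ are given, we let $\mathbb B\subseteq\mathbb H$ be a closed disc around $\mathrm i$. We take it so small that $h_k\mathbb B\subseteq D_k$ and $\Phi_k$ is holomorphic near $h_k\mathbb B\times\{h_k\infty\}$.

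**Proposition 6.3.** *There are components $D_k$, for $k\in T$ with $\sigma(k)=l$, with the following property. For any frames $h_k$ in $D_k$, where $k\in I$ and $\sigma(k)=l$, there are Möbius maps $\zeta_\nu$ such that $\zeta_\nu\to r_l$ and $\phi_k\circ\hat F_k\circ\zeta_\nu\to\phi_k^{h_k}$ uniformly on $\mathbb B$.*

*Proof.* **Case 1.** $\Lambda_l$ is not a circle.

By Theorem 1.3, the only index $k$ with $\sigma(k)=l$ is $l$ itself. By Fact 2.1(1), there are loxodromic elements of $\Gamma_l$ whose attracting fixed points tend to $r_l$ and whose repelling fixed points tend to $h_l(\infty)$. Sufficiently high powers $\gamma_\nu$ of these elements satisfy $\gamma_\nu\to r_l$ uniformly on $h_l\mathbb B$, and $\gamma_\nu^{-1}(\infty)\to h_l(\infty)$.

Put $\zeta_\nu=\gamma_\nu h_l$. By (2.2),
$$\phi_l(\zeta_\nu\xi)=\Phi_l(h_l\xi,\gamma_\nu^{-1}\infty)\to\phi_l^{h_l}(\xi).$$

**Case 2.** $\Lambda_l$ is a circle.

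By Theorem 1.3, $\Lambda_k$ is a circle whenever $\sigma(k)=l$. Choose a Möbius map $\kappa$ with $\kappa\mathbb H=D_l$ and $\kappa(\infty)=r_l$.

Let $g$ be any Möbius map sending the extended real line onto $\Lambda_k$ and $\infty$ to $F_k(\mathbf r)$. The germ $g^{-1}\hat F_k\kappa$ fixes $\infty$, is locally injective there, and is real on the reals. So it has an expansion $aW+a'+O(1/W)$ with $a,a'$ real and $a\ne0$. Absorbing the affine part into $g$, we obtain a Möbius map $g_k$ with
$$g_k^{-1}\hat F_k\kappa(W)=W+O(1/W)\qquad(W\to\infty).\tag{6.1}$$
In particular $g_l=\kappa$. Put $D_k=g_k\mathbb H$ and $\Delta_k=g_k^{-1}(\Gamma_k)_{D_k}g_k$. By Fact 2.1(3), $\Delta_k$ is a lattice in $G$.

These lattices satisfy the hypotheses of Lemma 6.2. The point $g_k(\infty)=F_k(\mathbf r)$ is not parabolic. If $u_a\Delta_iu_a^{-1}$ were commensurable with $\Delta_k$, then $g_ku_ag_i^{-1}$ would be a commensuration sending $F_i(\mathbf r)$ to $F_k(\mathbf r)$.

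Given the frames, apply Lemma 6.2 to $e_k=g_k^{-1}h_k\in G$. Put
$$\zeta_\nu=\kappa u_{t_\nu},\qquad\gamma_{k,\nu}=g_k\beta_{k,\nu}g_k^{-1}\in\Gamma_k.$$
By (6.1), uniformly for $\xi\in\mathbb B$,
$$\gamma_{k,\nu}\hat F_k(\zeta_\nu\xi)=g_k\beta_{k,\nu}u_{t_\nu}\bigl(\xi+O(1/t_\nu)\bigr)\to h_k(\xi).$$
Also
$$\gamma_{k,\nu}(\infty)=g_k\beta_{k,\nu}u_{t_\nu}\bigl(g_k^{-1}(\infty)-t_\nu\bigr)\to h_k(\infty).$$
The first limit shows that $\hat F_k(\zeta_\nu\mathbb B)\subseteq\Omega_k$ for large $\nu$. Together with (2.2), the two limits give $\phi_k(\hat F_k(\zeta_\nu\xi))\to\phi_k^{h_k}(\xi)$. Finally, $\zeta_\nu\to\kappa(\infty)=r_l$. ∎

### 6.3. The general case

*Proof of Theorem 1.4.* Take $\mathbf r$ as in §6.2 and the components $D_k$ given by Proposition 6.3. Fix frames $h_k$, a disc $\mathbb B$ suitable for all of them, and $\epsilon>0$.

We choose Möbius maps $\zeta_1,\dots,\zeta_m$ in turn, with $|\zeta_l-r_l|<\epsilon$ on $\mathbb B$. After stage $l$ we require the following for every $k$ with $\sigma(k)\le l$. The function
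$$\phi_k\bigl(F_k(\zeta_1\xi_1,\dots,\zeta_l\xi_l,r_{l+1},\dots,r_m)\bigr)$$
is holomorphic near $\mathbb B^l$, and on $\mathbb B^l$ it differs from $\phi_k^{h_k}(\xi_{\sigma(k)})$ by less than $\epsilon$.

At stage $l$, take $\zeta_l$ far enough along the sequence of Proposition 6.3.

- If $\sigma(k)=l$, then $F_k$ does not depend on $z_1,\dots,z_{l-1}$, and the requirement follows from that proposition.
- If $\sigma(k)<l$, the requirement already holds with $z_l=r_l$. By compactness of $\mathbb B^{l-1}$, it persists when $z_l$ is close enough to $r_l$.

After stage $m$ we have the required approximation to within $\epsilon$. Taking $\epsilon=1/\nu$ gives the maps $\zeta_{l,\nu}$. ∎
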